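# The four Frattini series of a Banach Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kissin, Shulman and Turovskii proved that four natural transfinite series in a Banach Lie algebra end at the same ideal, the Frattini radical. We compute this radical, prove sharp reverse inclusions between the four series, and determine exactly which quadruples of ordinals occur as their lengths in a separable Banach Lie algebra. We also correct a published statement about the strong Frattini preradical and answer two questions about radicals.

## 1. Introduction

Banach Lie algebras are complex, homomorphisms and actions are bounded, and quotients are taken by closed ideals. We write $K\lhd L$ for a closed ideal. Define:

- $S(L)$, the intersection of the closed subalgebras of finite codimension;
- $I(L)$, the intersection of the closed ideals of finite codimension;
- $\Phi(L)$, the intersection of the maximal closed subalgebras of finite codimension;
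- $J(L)$, the intersection of the maximal closed ideals of finite codimension.

An empty intersection is $L$. In [KST] these maps are called $P_{\mathfrak S},P_{\mathfrak J},P_{\mathfrak S^{\max}},P_{\mathfrak J^{\max}}$. Put also $D(L)=\overline{[L,L]}$. Let $\Sigma(L)$ be the intersection of the kernels of all homomorphisms onto finite-dimensional simple Lie algebras.

For each such map $R$, set $R^0(L)=L$ and $R^{\alpha+1}(L)=R(R^\alpha(L))$, and take intersections at limit ordinals. The final term is $R^\infty(L)$, and the *length* of the series is the first ordinal at which it is reached. Let
$$\operatorname{ind}L=(s,i,f,j)$$
be the lengths of the $S$-, $I$-, $\Phi$- and $J$-series. Every ordinal is uniquely of the form $\omega\beta+n$ with $n$ finite.

### Previous results

The central theorem of Kissin, Shulman and Turovskii [KST, Theorem 7.8] states that
$$S\le I\le\Phi\le J,\qquad S^\infty=I^\infty=\Phi^\infty=J^\infty=:\mathcal F,\qquad s\le i\le f\le j .$$
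Using work of Marshall [M], they proved $j\le f+1$ for *finite-dimensional* $L$ [KST, Proposition 9.17]. They also described the algebras on which $I$, $\Phi$ or $J$ vanishes as subdirect products [KST, Theorem 9.9].

Earlier, Omori [O] showed that the Lie algebra of a Banach–Lie group acting effectively and transitively on a finite-dimensional manifold has a solvable ideal of finite codimension. To my knowledge, neither reverse inequalities between the four lengths in infinite dimensions nor a description of their possible values has appeared.

### New results

**Theorem A.** *Let $L$ be a Banach Lie algebra and $\alpha$ an ordinal.*

1. *$J^{1+\alpha}(L)=D^\alpha(J(L))$, and $\mathcal F(L)=D^\infty(\Sigma(L))$.*
2. *$J^{\alpha+1}(L)\subseteq\Phi^\alpha(L)\subseteq J^\alpha(L)$. In particular $\Phi^\lambda=J^\lambda$ for every limit ordinal $\lambda$.*
3. *Every closed subalgebra of finite codimension $n$ contains $D^n(J(L))$. Moreover $J^{\omega\alpha}(L)\subseteq S^\alpha(L)$.*

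Part 1 describes all Frattini-semisimple algebras. Namely, $\mathcal F(L)=0$ exactly when some $K\lhd L$ has $D^\infty(K)=0$ and $L/K$ is a subdirect product of finite-dimensional simple algebras.

The main result says that the resulting restrictions on the lengths are the only ones.

**Theorem B.** *For every Banach Lie algebra,*
$$s\le i\le f\le j\le\min(f+1,\ \omega s),\qquad\text{and } j=f \text{ unless } f \text{ is a successor.}\tag{$*$}$$
*A quadruple of ordinals is $\operatorname{ind}L$ for a separable Banach Lie algebra $L$ if and only if its entries are countable and satisfy $(*)$. A quadruple of arbitrary ordinals that satisfies $(*)$ and $j=f$ is $\operatorname{ind}L$ for some Banach Lie algebra.*

Thus $\omega\alpha$ in Theorem A is optimal for every $\alpha$, and $\alpha+1$ is optimal for every countable successor $\alpha$. I do not determine which uncountable quadruples with $j=f+1$ occur.

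Section 8 shows that the identity $\mathcal F_s^2=\mathcal F$ asserted in [KST, Theorem 8.25] is false. It also answers two questions from [KST]. One of those examples settles, over $\mathbb C$, a question on the prime radical listed as open in [G].

## 2. Preliminaries

We use the following facts from [KST, §§2–4 and Theorems 7.3, 7.6, 7.8]. Let $R\le R'$ be members of the chain $S\le I\le\Phi\le J\le D$.

- The ideals $R^\alpha(L)$ and $\Sigma(L)$ are invariant under automorphisms, hence under bounded derivations.
- An epimorphism $L\to M$ maps $R(L)$ into $R(M)$.
- If $K\lhd L$, then
$$R^\alpha(K)\subseteq R'^{\,\alpha}(L).\tag{2.1}$$

Consequently $R(L_1\oplus L_2)=R(L_1)\oplus R(L_2)$. So $\operatorname{ind}(L_1\oplus L_2)$ is the coordinatewise maximum of $\operatorname{ind}L_1$ and $\operatorname{ind}L_2$.

Directly from the definitions, for $R=S,I,D$ *every* homomorphism $L\to M$ maps $R^\alpha(L)$ into $R^\alpha(M)$. The quotient by a maximal ideal of finite codimension is simple or one-dimensional, so the Hahn–Banach theorem gives
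$$J(L)=\Sigma(L)\cap D(L).\tag{2.2}$$

The quoted facts depend on [KST, Theorem 2.5] only through the next lemma, which is due to [KST2]; see also [OH]. Since Section 8 disproves another part of that theorem, we include a short proof. It uses Weisfeiler's filtration [W] and, as in [OH], the boundedness of eigenvalues.

**Lemma 2.1.** *A maximal closed subalgebra $H\subset L$ of finite codimension contains a closed ideal of $L$ of finite codimension.*

*Proof.* Put $L_0=H$, and choose $L_{-1}\supset H$ with $L_{-1}/H$ an irreducible $H$-module. By maximality, $L_{-1}$ generates $L$. Define
$$L_{-k-1}=L_{-k}+[L_{-1},L_{-k}]\quad(k\ge1),\qquad L_{k+1}=\{x\in L_k:[x,L_{-1}]\subseteq L_k\}\quad(k\ge0).$$
This is a Lie filtration by closed subspaces of finite codimension. Let $\mathfrak g=\bigoplus\mathfrak g_k$ be the associated graded algebra. Its negative part $\mathfrak g_-$ is finite-dimensional, nilpotent and generated by $\mathfrak g_{-1}$. For $k\ge0$ the bracket embeds $\mathfrak g_k$ in $\operatorname{Hom}(\mathfrak g_{-1},\mathfrak g_{k-1})$.

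It suffices to show that $\mathfrak g_k=0$ for some $k\ge0$, since $L_k$ is then an ideal. Assume $\mathfrak g_0\ne0$.

Consider the vectors $v\in\mathfrak g_{-1}$ with $[h,v]=cv$ for some $h\in\mathfrak g_0$ and $c\ne0$. Their span is nonzero by Engel's theorem and is invariant under $\exp\operatorname{ad}\mathfrak g_0$. Hence it is $\mathfrak g_{-1}$. If $\tilde h\in H$ lifts $h$, the eigenvalues of $h$ on all the $\mathfrak g_k$ are bounded by $\|\operatorname{ad}\tilde h\|$. Since $\operatorname{ad}v$ shifts generalized eigenvalues by $c$, it is nilpotent on $\mathfrak g$.

The enveloping algebra of $\mathfrak g_-$ is Noetherian, so the annihilator of $\mathfrak g$ contains a finite product of prime ideals lying over it. These primes are completely prime [Di, 3.7.2]. Each therefore contains all the vectors $v$ and equals the augmentation ideal. Thus $(\operatorname{ad}\mathfrak g_{-1})^k\mathfrak g=0$ for some $k$, and the embeddings above give $\mathfrak g_k=0$. ∎

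In a finite-dimensional nilpotent Lie algebra, maximal subalgebras contain the derived algebra. Hence
$$\Phi(L)=D(L)\quad\text{if all finite-dimensional quotients of $L$ are nilpotent.}\tag{2.3}$$

## 3. Proof of Theorem A

We begin with a Liouville argument in the spirit of Singer and Wermer [SW].

**Lemma 3.1.** *Let $Q'\subset Q$ be closed ideals of $K$ such that $V=Q/Q'$ is a finite-dimensional irreducible $K$-module, with representation $\rho$. For every bounded derivation $\delta$ of $K$,*
$$\operatorname{tr}\rho(\delta K)=0\qquad\text{and}\qquad\delta(\ker\rho)\subseteq\ker\rho .$$

*Proof.* For $x_1,\dots,x_k\in K$ and $t\in\mathbb C$, the operator $\rho(e^{t\delta}x_1)\cdots\rho(e^{t\delta}x_k)$ is induced on $V$ by
$$e^{t\delta}(\operatorname{ad}x_1\cdots\operatorname{ad}x_k)e^{-t\delta}.$$
The spectral radius of the latter operator does not depend on $t$. So the trace of the former is a bounded entire function of $t$, hence constant.

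Differentiate at $t=0$. The case $k=1$ gives the first assertion. If $\rho(x_1)=0$, we get $\operatorname{tr}\big(\rho(\delta x_1)\rho(x_2)\cdots\rho(x_k)\big)=0$ for all $k$ and all $x_2,\dots,x_k$. Burnside's theorem gives $\rho(\delta x_1)=0$. ∎

Call $L$ *$\Sigma$-radical* if $\Sigma(L)=L$, that is, if all its finite-dimensional quotients are solvable. This property is preserved by extensions and by $\ell^1$-direct sums.

**Lemma 3.2.** *If $K\lhd L$ and $K\subseteq\Sigma(L)$, then $K$ is $\Sigma$-radical. If $K$ is $\Sigma$-radical, then $J^\alpha(K)=D^\alpha(K)$ for all $\alpha$.*

*Proof.* Suppose $K/Q=\mathfrak s$ is finite-dimensional and simple. Lemma 3.1 gives $Q\lhd L$. The resulting homomorphism $L\to\operatorname{Der}\mathfrak s\cong\mathfrak s$ maps $K$ onto $\mathfrak s$, contradicting $K\subseteq\Sigma(L)$.

In particular, closed ideals of a $\Sigma$-radical algebra are $\Sigma$-radical. The second assertion now follows from (2.2) by induction. ∎

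**Lemma 3.3.** *For every Banach Lie algebra $K$, each solvable finite-dimensional quotient of $N=D(K)$ is nilpotent.*

*Proof.* Let $N/Q$ be such a quotient. By Lie's theorem there are closed ideals $N=Q_0\supset\dots\supset Q_m=Q$ of $N$ with one-dimensional factors. Let $\chi_k$ be the character by which $N$ acts on $Q_{k-1}/Q_k$. Lemma 3.1 gives $\chi_k([K,N])=0$. Put $N_0=N$ and
$$N_k=\overline{\operatorname{span}}\{[x,v]-\chi_k(x)v:\ x\in N,\ v\in N_{k-1}\}.$$
By induction, $N_k\subseteq N_{k-1}\cap Q_k$ and $N_k$ is $K$-invariant. The invariance uses the Jacobi identity and $\chi_k([K,N])=0$.

Suppose $N_{k-1}\ne N_k$. For $a,b\in K$, the commutator of the operators induced by $a$ and $b$ on $N_{k-1}/N_k$ is the scalar $\chi_k([a,b])$. By the Wintner–Wielandt theorem, a nonzero scalar is not a commutator of bounded operators. Hence $\chi_k$ vanishes on $\overline{[K,K]}=N$.

In either case, therefore, $[N,N_{k-1}]\subseteq N_k$. Since $N_m\subseteq Q$, the quotient $N/Q$ is nilpotent. ∎

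*Proof of Theorem A.* **Part 1.** The first formula is Lemma 3.2 for $K=J(L)$. The second follows because $D(\Sigma(L))\subseteq J(L)\subseteq\Sigma(L)$.

**Part 2.** We prove $J^{\alpha+1}(L)\subseteq\Phi^\alpha(L)$ by induction. The case $\alpha=0$ is trivial, and limit steps follow by intersection.

For $\alpha=1$, let $H$ be a maximal closed subalgebra of finite codimension. Take an ideal $Q\subseteq H$ as in Lemma 2.1 and put $\mathfrak g=L/Q$. The image of $J(L)$ lies in the nilpotent ideal $\mathfrak n=\operatorname{rad}\mathfrak g\cap[\mathfrak g,\mathfrak g]$. Since
$$D(\mathfrak n)=\Phi(\mathfrak n)\subseteq\Phi(\mathfrak g)\subseteq H/Q,$$
we obtain $J^2(L)=D(J(L))\subseteq H$.

Now suppose $\alpha\ge1$ and $N:=J^{\alpha+1}(L)\subseteq\Phi^\alpha(L)$. By Lemma 3.2, $N=D(J^\alpha(L))$ and $N$ is $\Sigma$-radical. By Lemma 3.3, all its finite-dimensional quotients are nilpotent. Then (2.3) and (2.1) give
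$$J^{\alpha+2}(L)=D(N)=\Phi(N)\subseteq\Phi^{\alpha+1}(L).$$

**Part 3.** Let $H$ be a closed subalgebra of codimension $n\ge1$, and let $H'\supseteq H$ be maximal. Since $\Phi(L)\subseteq H'$, the subalgebra $H\cap\Phi(L)$ has codimension at most $n-1$ in $\Phi(L)$. By induction $\Phi^n(L)\subseteq H$. Parts 1 and 2 give $D^n(J(L))=J^{n+1}(L)\subseteq H$.

Hence $J^\omega\le S$. Transfinite induction using (2.1) gives $J^{\omega\alpha}\le S^\alpha$. ∎

## 4. Triangular vector fields

This section realizes the possible values of $s$ and $i$. We use Banach completions of transfinite versions of the algebras of triangular polynomial derivations studied in [Ba].

Let $\mathcal M$ be the set of monomial vector fields $t^a\partial_k$ in variables $t_1,t_2,\dots$ such that $t^a$ involves only variables $t_l$ with $l>k$. The bracket of two members of $\mathcal M$ is a multiple of a member of $\mathcal M$.

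**Lemma 4.1.** *There is a weight $w:\mathcal M\to(0,\infty)$ whose weighted $\ell^1$-norm satisfies $\|[\xi,\eta]\|\le\|\xi\|\|\eta\|$.*

*Proof.* For fields in the first $n$ variables, put
$$\deg_n(t^a\partial_k)=(n+1)^{-k}-\sum_l a_l(n+1)^{-l}.$$
This degree is additive under nonzero brackets. Let $\mathcal M_n$ consist of the members of $\mathcal M$ in these variables with $\deg_n>0$. The sets $\mathcal M_n$ are finite and increase to $\mathcal M$.

Enumerate $\mathcal M$ as $m_1,m_2,\dots$ by listing the sets $\mathcal M_n\setminus\mathcal M_{n-1}$ in turn, each in order of nonincreasing $\deg_n$. For $p<q$, the bracket $[m_p,m_q]$ is then a multiple of a monomial listed before $m_q$. So we can choose $w(m_q)$ recursively, large enough that $\|[m_p,m_q]\|\le w(m_p)w(m_q)$ for all $p<q$. ∎

Let $P_\alpha$ be the set of finite sequences of ordinals $v=(\alpha=\gamma_0>\gamma_1>\dots>\gamma_k)$, $k\ge1$, in which every successor $\gamma_l$ with $l<k$ is followed by its predecessor. Put $\operatorname{rk}v=\gamma_k$ and $d(v)=k$. Write $u<v$ if $u$ properly extends $v$.

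We also use $P_\alpha\times\mathbb N$, where $(u,m)<(v,n)$ means $u<v$, and $\operatorname{rk}$ and $d$ ignore the second coordinate. Both posets have the following properties:

- $u<v$ implies $\operatorname{rk}u<\operatorname{rk}v$ and $d(u)>d(v)$;
- the ranks that occur are exactly the ordinals below $\alpha$;
- if $\gamma<\operatorname{rk}v$, then some $u<v$ has rank $\gamma$.

For either poset $P$, put $W_v=\mathbb C[x_u:u<v]\,\partial_v$. Then $\bigoplus_vW_v$ is a Lie algebra of vector fields. Up to antisymmetry, its only nonzero brackets of monomials are
$$[x^a\partial_u,x^b\partial_v]=b_u\,x^{a+b-e_u}\partial_v\qquad(u<v).\tag{4.1}$$

Give a monomial the weight of its image in $\mathcal M$ under $x_u\mapsto t_{d(u)}$, $\partial_v\mapsto\partial_{d(v)}$. The bracket of the two images in (4.1) is the image of $x^{a+b-e_u}\partial_v$, multiplied by $\sum_{d(u')=d(u)}b_{u'}\ge b_u$. So the weighted $\ell^1$-completion $U=U(P)$ is a Banach Lie algebra. It is separable if $\alpha$ is countable.

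Let $U_\gamma$ be the closed span of the $W_v$ with $\operatorname{rk}v\ge\gamma$. These ideals decrease continuously and first vanish at $\gamma=\alpha$. By (4.1), $D(U_\gamma)\subseteq U_{\gamma+1}$.

**Lemma 4.2.** *Let $\xi\ne0$ be a finite linear combination of fields $\partial_u$ with $u<v$. Then $W_v$ has no proper $\operatorname{ad}\xi$-invariant subspace of finite codimension.*

*Proof.* A directional derivative is locally nilpotent and surjective on a polynomial ring. On a finite-dimensional quotient it is nilpotent and surjective, so that quotient is zero. ∎

**Proposition 4.3.**

1. *$\operatorname{ind}U(P_\alpha\times\mathbb N)=(\alpha,\alpha,\alpha,\alpha)$.*
2. *If $\alpha\le\omega\sigma$, then $U(P_\alpha)$ has $s\le\sigma$ and $i=f=j=\alpha$.*

*Proof.* (1) Let $H$ be a closed subalgebra of finite codimension in $U_\gamma$, and let $\operatorname{rk}v>\gamma$. Infinitely many $u<v$ have rank $\gamma$, so $H$ contains a nonzero combination of the corresponding $\partial_u$. Lemma 4.2 gives $W_v\subseteq H$. Thus
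$$U_{\gamma+1}\subseteq S(U_\gamma)\subseteq D(U_\gamma)\subseteq U_{\gamma+1},$$
and all four series equal $(U_\gamma)$.

(2) An ideal of $U_\gamma$ is invariant under $\operatorname{ad}\partial_u$ whenever $\operatorname{rk}u=\gamma$. The same argument therefore gives $I(U_\gamma)=D(U_\gamma)=U_{\gamma+1}$. Hence $i=f=j=\alpha$.

Let $\lambda$ be zero or a limit, and fix a monomial $x^c\partial_v$ with $\lambda\le\operatorname{rk}v<\lambda+\omega$. The set $C=\{u\le v:\operatorname{rk}u\ge\lambda\}$ is finite. Let $E$ be the finite set of basis monomials $x^a\partial_u$ with $u\in C$ and $x^a\mid x^c$.

Suppose a bracket (4.1) of monomials in $U_\lambda$ is a nonzero multiple of a member of $E$. Then $u\in C$ and $x^a\mid x^{a+b-e_u}\mid x^c$, so the first factor lies in $E$. Thus the monomials of $U_\lambda$ outside $E$ span a subalgebra, whose closure has finite codimension.

It follows that the coefficient of $x^c\partial_v$ vanishes on $S(U_\lambda)$. Hence $S(U_\lambda)\subseteq U_{\lambda+\omega}$, and by induction $S^\sigma(U)\subseteq U_{\omega\sigma}=0$. ∎

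## 5. A tensor construction

We next make $i$ as small as Theorem A allows for a given $f=j$.

An *$\ell^1$-space* is a space $\ell^1(E)$. Tensor products are projective, so $\ell^1(E)\otimes\ell^1(E')=\ell^1(E\times E')$. Before forming an $\ell^1$-sum of Lie algebras, we multiply their norms by large constants to make the brackets contractive.

For a Banach $G$-module $X$, define closed submodules
$$X^{[0]}=X,\qquad X^{[\gamma+1]}=\overline{\operatorname{span}}\ D^\gamma(G)X^{[\gamma]},$$
with intersections at limits. For the adjoint module, $G^{[\gamma]}=D^\gamma(G)$. This filtration is *functorial*: a bounded map $X\to X'$ that is equivariant along a homomorphism $G\to G'$ sends $X^{[\gamma]}$ into $X'^{[\gamma]}$.

Call the action *tame* if for every $\varepsilon>0$ there is $C$ such that
$$\|g_1\cdots g_kx\|\le C\varepsilon^k\|g_1\|\cdots\|g_k\|\|x\|\qquad\text{for all }k\ge0 .$$
The sum of two commuting tame actions is tame, as one sees by expanding a product into $2^k$ words. In particular, finite tensor products of tame modules are tame.

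For a nonzero $\ell^1$-space $X$, let
$$N_r(X)=\bigoplus_{0\le p<q\le r}e_{pq}\otimes X^{\otimes(q-p)} .$$
Matrix multiplication and concatenation of tensors make this a nilpotent associative algebra, which we regard as a Lie algebra. Its ideal $D^k(N_r(X))$ is the sum of the terms with $q-p\ge2^k$. For $\varphi_1,\dots,\varphi_r\in X^*$, the map
$$e_{pq}\otimes u\longmapsto(\varphi_{p+1}\otimes\dots\otimes\varphi_q)(u)\,e_{pq}\tag{5.1}$$
is a homomorphism into a matrix algebra. These maps separate points, so $I(N_r(X))=0$.

An action of $G$ on $X$ induces an action by derivations on $N_r(X)$. If $y\in X^{[\lambda]}$, functoriality puts each $e_{p,p+1}\otimes y$ in $D^\lambda(G\ltimes N_r(X))$. Taking brackets gives
$$e_{pq}\otimes y^{\otimes(q-p)}\in D^{\lambda+k}(G\ltimes N_r(X))\qquad(q-p\ge2^k).\tag{5.2}$$

A *monomial algebra* is a unital Banach algebra $\ell^1(E)$ with $1\in E$, in which a product of basis elements is a unimodular multiple of a basis element. For example, $M_{2^m}(\mathbb C)$ is a monomial algebra with the tensor products of Pauli matrices as its basis.

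**Proposition 5.1.** *For every ordinal $\beta$ there are a $\Sigma$-radical Banach Lie algebra $G$, an action of $G$ by derivations on a monomial algebra $B$, and a basis element $y\ne1$ of $B$, such that*
$$I^\beta(G)=0,\qquad y^2=1,\qquad y\in B^{[\omega\beta]}.$$
*If $\beta$ is countable, $G$ and $B$ can be taken separable and the action tame.*

*Proof.* For $\beta=0$ take $G=0$, $B=\ell^1(\mathbb Z/2)$, and $y$ the generator. Let $\beta>0$ and assume the result for smaller ordinals.

*Step 1: a triple for each $\gamma<\omega\beta$.* Write $\gamma=\lambda+n$ with $\lambda=\omega\beta'$, and take the triple $(G,B,y)$ for $\beta'<\beta$. Put $r=2^{n+1}-1$ and
$$G_\gamma=G\ltimes N_r(B),\qquad B_\gamma=M_{r+1}(\mathbb C)\otimes B.$$
Then $G_\gamma$ is $\Sigma$-radical. Also $I^{\beta'}(G_\gamma)\subseteq N_r(B)$, so $I^{\beta'+1}(G_\gamma)=0$.

Multiplying tensor factors defines a $G$-equivariant homomorphism $\mu:N_r(B)\to B_\gamma$. Let $(g,a)\in G_\gamma$ act on $B_\gamma$ by $g+\operatorname{ad}\mu(a)$.

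The elements $E_{pq}=e_{pq}\otimes y^{q-p}$ are matrix units. Since $r$ is odd, $E_{r0}=e_{r0}\otimes y\in B_\gamma^{[\lambda]}$. By (5.2), if $q-p\ge2^k$ then $\operatorname{ad}E_{pq}$ is the action of an element of $D^{\lambda+k}(G_\gamma)$. Use these operators to lower the row index of $E_{r0}$ successively by $1,2,\dots,2^{n-1}$, or to raise its column index by the same amounts. This gives
$$E_{2^n,\,0},\ E_{r,\,2^n-1}\in B_\gamma^{[\gamma]}.$$

The submodule $B_\gamma^{[\gamma]}$ is invariant under all $\operatorname{ad}E_{pq}$ with $p<q$. The two displayed elements are lowest weight vectors of the special linear algebras on the index sets $\{0,\dots,2^n\}$ and $\{2^n-1,\dots,r\}$. So $B_\gamma^{[\gamma]}$ contains both algebras. As the index sets overlap, it contains every $E_{pp}-E_{p+1,p+1}$. In particular it contains the basis element
$$y_\gamma=\operatorname{diag}(1,-1,\dots,1,-1)\otimes1,\qquad y_\gamma^2=1 .$$

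If $G$ acts tamely on $B$, then $G_\gamma$ acts tamely on $B_\gamma$. Indeed, expand a product of $k$ operators $g_l+\operatorname{ad}\mu(a_l)$, with $\|g_l\|,\|a_l\|\le1$, into $2^k$ words. Operators of the first kind preserve $q-p\in[-r,r]$, and those of the second kind raise it. So a nonzero word has at most $2r$ factors of the second kind. Its norm is at most $C'\varepsilon^k$, with $C'$ independent of $k$.

*Step 2: assembling the triples.* Now let $G$ be the $\ell^1$-sum of the $G_\gamma$, $\gamma<\omega\beta$, rescaled so that their actions are contractive. Then $G$ is $\Sigma$-radical, and projecting onto the summands gives $I^\beta(G)=0$.

Let $B$ be the $\ell^1$-space on the formal tensors $\bigotimes_\gamma b_\gamma$ of basis elements such that either $b_\gamma=1$ for all but finitely many $\gamma$, or $b_\gamma=y_\gamma$ for all but finitely many $\gamma$. Coordinatewise multiplication makes $B$ a monomial algebra. Let $G_\gamma$ act in the $\gamma$-th factor. These actions commute and define an action of $G$ by derivations.

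Put $y=\bigotimes_\gamma y_\gamma$. Functoriality for the map $b\mapsto b\otimes\bigotimes_{\delta\ne\gamma}y_\delta$ gives $y\in B^{[\gamma]}$ for every $\gamma<\omega\beta$. Hence $y\in B^{[\omega\beta]}$.

If $\beta$ is countable, enumerate the summands and rescale so that the $l$-th action has norm at most $1/l$. Given $\varepsilon$, split $G$ into a finite sum, which acts tamely, and a tail whose action has norm at most $\varepsilon$. The two actions commute, so products of $k$ unit vectors act with norm at most $C(2\varepsilon)^k$. Thus the action is tame. ∎

**Proposition 5.2.** *If $\alpha\le\omega\sigma$, there is a Banach Lie algebra with $i\le\sigma$ and $f=j=\alpha$. It can be taken separable if $\alpha$ is countable.*

*Proof.* Write $\alpha=\lambda+n$ with $\lambda=\omega\beta$, and take $(G,B,y)$ from Proposition 5.1.

If $n=0$, take $G$ itself, which has $i\le\beta\le\sigma$. Theorem A gives $J^\lambda(G)\subseteq I^\beta(G)=0$. For $\gamma<\lambda$ we have $J^\gamma(G)=D^\gamma(G)\ne0$, because $y\in B^{[\gamma+1]}$. So $j=\lambda$, and part 2 of Theorem A gives $f=\lambda$.

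If $n\ge1$, take $L=G\ltimes N$ with $N=N_r(B)$ and $r=2^{n-1}$. Then $i\le\beta+1\le\sigma$. Since $L$ is $\Sigma$-radical,
$$\Phi^\lambda(L)=J^\lambda(L)=D^\lambda(L)\subseteq I^\beta(L)\subseteq N.$$
As $N$ is nilpotent, (2.3) shows that the $\Phi$-, $J$- and $D$-series agree from $\lambda$ onward. Now $D^n(N)=0$, while $D^{\lambda+n-1}(L)\ne0$ by (5.2). Hence $f=j=\lambda+n$. ∎

## 6. The case $j=f+1$

Here we need an element deep in the derived series that acts as the identity on a module. We obtain it from a projective representation.

Given a Lie homomorphism $\bar\pi:M\to\mathcal B(X)/\mathbb C1$, put
$$\widetilde M=\{(m,T)\in M\oplus\mathcal B(X):T+\mathbb C1=\bar\pi(m)\},\qquad z=(0,1).$$
Then $\widetilde M$ is a central extension of $M$ by $\mathbb Cz$. It acts on $X$, and $z$ acts as the identity.

**Proposition 6.1.** *For each countable $\beta$ there are a separable $\Sigma$-radical $M$, a nonzero separable $\ell^1$-space $X$, and $\bar\pi$ as above, such that $I^\beta(M)=0$ and $z\in D^{\omega\beta}(\widetilde M)$.*

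*Proof.* For $\beta=0$ take $M=0$ and $X=\mathbb C$.

Suppose $\beta=\beta'+1$, and put $\lambda=\omega\beta'$. Take the tame triples $(G,B,y)$ and $(G',B',y')$ of Proposition 5.1 for the ordinals $\beta'$ and $1$, respectively.

*Step 1: the identity as a Lie polynomial.* Since $\ell^1\cong\ell^1\oplus\ell^1$, there are operators on $\ell^1$ with
$$a_1b_1=a_2b_2=b_1a_1+b_2a_2=1.$$
Thus $[a_1,b_1]+[a_2,b_2]=1$. On $Z=\mathbb C^2\otimes\ell^1$, consider the finite-dimensional space of operators
$$V=\mathbb C1+\mathfrak{sl}_2\otimes\operatorname{span}(1,a_1,a_2,b_1,b_2).$$
Commutators with $\mathfrak{sl}_2\otimes1$ span the second summand. For $h=\operatorname{diag}(1,-1)$ we have $\sum_l[h\otimes a_l,h\otimes b_l]=1$. Hence $V\subseteq[V,V]$.

Fix a basis $v_1,\dots,v_m$ of $V$, and give $V$ the corresponding $\ell^1$-norm. By iteration, for each $k\ge1$ there is a Lie polynomial $p_k$ with $p_k(v_1,\dots,v_m)=1$ that is homogeneous of degree $2^k$ and lies in the $k$-th derived algebra of the free Lie algebra.

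*Step 2: a completed tensor algebra.* Put
$$A=B\otimes B',\qquad X=A\otimes Z,\qquad T_n=(A\otimes V)^{\otimes n}\quad(n\ge1).$$
The algebra $H=G\oplus G'$ acts on these spaces through $A$, and its action on each $T_n$ is tame.

Define $\pi(a\otimes v)\in\mathcal B(X)$ by $a'\otimes\zeta\mapsto aa'\otimes v\zeta$, and extend $\pi$ multiplicatively to bounded maps $T_n\to\mathcal B(X)$. If $h_X$ denotes the action of $h\in H$ on $X$, then $[h_X,\pi(u)]=\pi(hu)$. Set
$$u_l=y\otimes y'\otimes v_l,\qquad z_k=p_k(u_1,\dots,u_m)\in T_{2^k}.$$
Since $(y\otimes y')^2=1$, we have $\pi(z_k)=1$.

Following Rota and Strang [RS], renorm $T_n$ by
$$|u|_n=\varepsilon_n\sup\{\|h_1\cdots h_ku\|:\ k\ge0,\ \|h_l\|\le1\}.$$
By tameness this norm is equivalent to the original one, and $H$ acts contractively for it. Choose the $\varepsilon_n>0$ recursively, so small that
$$|uu'|_{p+q}\le|u|_p|u'|_q\quad(p,q\ge1),\qquad|z_k|_{2^k}\le1/k.$$

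Write $\nu(T)=\operatorname{dist}(T,\mathbb C1)$, so that $\nu([T,T'])\le2\nu(T)\nu(T')$. Let $K$ be the space of sequences $(\xi_n)$ with $\xi_n\in T_n$ and
$$\|(\xi_n)\|_K=\sum_n\big(|\xi_n|_n+\nu(\pi\xi_n)\big)<\infty .$$
This is a separable Banach Lie algebra under the commutator, and $H$ acts on it boundedly by derivations. We have $\|z_k\|_K\le1/k$. The formula
$$\bar\pi(h,(\xi_n))=(h_X+\mathbb C1)+\sum_n(\pi\xi_n+\mathbb C1)$$
defines a bounded homomorphism $H\ltimes K\to\mathcal B(X)/\mathbb C1$.

The homomorphisms $K\to N_r(A\otimes V)$ given by $(\xi_n)\mapsto\sum_{p<q}e_{pq}\otimes\xi_{q-p}$ separate points as $r$ varies. Hence $I(K)=0$.

*Step 3: removing simple quotients.* We claim that $B\otimes y'\otimes V\subseteq\Sigma(K)$. Let $\mathfrak s$ be a finite-dimensional simple quotient of $K$. By Lemma 3.1 it is a quotient $G'$-module. The image of $G'$ in $\mathfrak{gl}(\mathfrak s)$ is solvable, so $\mathfrak s^{[\omega]}=0$ for this action. Since $y'\in B'^{[\omega]}$, functoriality proves the claim.

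Put $M=G\ltimes\Sigma(K)$, and restrict $\bar\pi$ to it. By Lemma 3.2, $M$ is $\Sigma$-radical. Moreover $I^{\beta'}(M)\subseteq\Sigma(K)$, so $I^\beta(M)=0$.

*Step 4: the depth of $z$.* The map $g\mapsto(g,g_X)$ is a homomorphism $G\to\widetilde M$. For each $l$, the map
$$b\longmapsto\big(b\otimes y'\otimes v_l,\ \pi(b\otimes y'\otimes v_l)\big)$$
from $B$ to $\widetilde M$ is equivariant. Hence $(u_l,\pi u_l)\in D^\lambda(\widetilde M)$. Applying $p_k$ gives $(z_k,1)\in D^{\lambda+k}(\widetilde M)$. These elements converge to $z$, so $z\in D^{\lambda+\omega}(\widetilde M)$. This completes the successor case.

*Limit ordinals.* Take $(M_\gamma,X_\gamma,\bar\pi_\gamma)$ for all $\gamma<\beta$. Let $M$ be the $\ell^1$-sum of the $M_\gamma$, rescaled so that each $\bar\pi_\gamma$ is contractive. It is separable and $\Sigma$-radical, and $I^\beta(M)=0$.

Choose a basis vector in each $X_\gamma$. Let $X$ be the $\ell^1$-space on the tensors of basis vectors that agree with the chosen ones in all but finitely many places. The algebras $\mathcal B(X_\gamma)$ act on $X$ unitally and contractively, and they commute. So $\bar\pi=\sum\bar\pi_\gamma$ is a homomorphism.

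The natural maps $\widetilde M_\gamma\to\widetilde M$ preserve $z$. Hence $z\in\bigcap_{\gamma<\beta}D^{\omega\gamma}(\widetilde M)=D^{\omega\beta}(\widetilde M)$. ∎

**Proposition 6.2.** *If $\alpha\le\omega\sigma$ is a countable successor ordinal, there is a separable Banach Lie algebra with $i\le\sigma$, $f=\alpha$ and $j=\alpha+1$.*

*Proof.* Write $\alpha=\lambda+n$ with $\lambda=\omega\beta$ and $n\ge1$. Take $M$ and $X$ from Proposition 6.1. Put $r=2^{n-1}$ and
$$N=N_r(X),\qquad L=\widetilde M\ltimes N,\qquad Q=\mathbb Cz\ltimes N .$$
The element $z$ acts on $e_{pq}\otimes X^{\otimes(q-p)}$ as the scalar $q-p$. So the maps (5.1) extend to $Q$ by $z\mapsto\operatorname{diag}(0,-1,\dots,-r)$, and $I(Q)=0$. Since $L/Q\cong M$, we have $I^\beta(L)\subseteq Q$. Thus $i\le\beta+1\le\sigma$.

The algebra $L$ is $\Sigma$-radical. The ideal $\Phi^\lambda(L)=J^\lambda(L)=D^\lambda(L)$ lies in $I^\beta(L)\subseteq Q$, and it contains $z$ and $[z,N]=N$. It therefore equals $Q$. Since $D(Q)=N$ has derived length $n$, we get $j=\lambda+n+1$.

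On $N/D(N)$ the element $z$ acts as the identity. So for each closed hyperplane $N'\supseteq D(N)$ of $N$, the space $\mathbb Cz+N'$ is a subalgebra of codimension one in $Q$. So is $N$. Intersecting these gives $\Phi(Q)\subseteq D(N)$, whence $\Phi^n(Q)\subseteq D^n(N)=0$. Thus $f\le\lambda+n$, and equality follows from part 2 of Theorem A. ∎

## 7. Proof of Theorem B

*Necessity.* Theorem A gives $J^{f+1}(L)\subseteq\mathcal F(L)$ and $J^{\omega s}(L)\subseteq\mathcal F(L)$. If $f$ is zero or a limit, it also gives $J^f(L)=\Phi^f(L)=\mathcal F(L)$. This proves $(*)$. In a separable space, a strictly decreasing well-ordered chain of closed subspaces is countable.

*Sufficiency.* Let $(s,i,f,j)$ satisfy $(*)$, with either $j=f$ or all entries countable. Proposition 4.3 gives algebras with quadruples
$$(s,s,s,s)\qquad\text{and}\qquad(s',i,i,i),\quad s'\le s.$$
Proposition 5.2 or 6.2, with $\sigma=s$, gives an algebra with quadruple
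$$(s'',i'',f,j),\qquad s''\le i''\le s.$$
The direct sum of these three algebras has quadruple $(s,i,f,j)$. It is separable when the entries are countable. ∎

## 8. A correction and two questions

### The strong Frattini preradical

Consider the continuous well-ordered descending chains of closed ideals of $L$ that start at $L$ and have finite-dimensional successive quotients. The *strong Frattini preradical* $\mathcal F_s(L)$ is the smallest ideal reached by such a chain [KST, Lemma 8.19].

Theorem 8.25 of [KST] asserts that $\mathcal F_s(L)/\mathcal F(L)$ is commutative and that $\mathcal F_s^2=\mathcal F$. Both assertions fail.

**Theorem 8.1.** *For every ordinal $\alpha$, the algebra $U=U(P_\alpha)$ has $\mathcal F(U)=0$, and its $\mathcal F_s$-series first reaches $0$ at step $\alpha$.*

*Proof.* Proposition 4.3 and its proof give $\mathcal F(U)=0$. By Lemma 4.2, $U_{\gamma+1}$ has no proper closed $U_\gamma$-invariant subspace of finite codimension. By transfinite induction it lies in every term of any chain in $U_\gamma$ of the above kind. Conversely, $U_\gamma/U_{\gamma+1}$ is abelian, so successive closed hyperplanes give such a chain ending at $U_{\gamma+1}$. Hence $\mathcal F_s(U_\gamma)=U_{\gamma+1}$. ∎

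For $\alpha=3$ the counterexample is a completion of $\mathbb C\partial_1+\mathbb C[x_1]\partial_2+\mathbb C[x_1,x_2]\partial_3$.

The error comes from [KST, Theorem 2.5(ii)]. It says that a noncommutative Banach Lie algebra with a proper closed subalgebra of finite codimension has a proper closed *characteristic* ideal of finite codimension. The ideal $U_1$ of $U(P_3)$ violates this. By Lemma 3.1, the conclusion does hold if the algebra has a nonnilpotent finite-dimensional quotient.

### Abelian ideals of ideals

In [KST, §6.3] it is asked whether a Banach Lie algebra must have a nonzero abelian ideal if one of its ideals does. The answer is no. Our use of a Grassmann algebra is inspired by Pogudin's work on prime differential nilalgebras [P].

Let $A$ be the even part of the exterior algebra on $\theta_1,\theta_2,\dots$, completed in the $\ell^1$-norm on the monomials $\theta_F$. It is a commutative unital Banach algebra. The matrix Lie algebra $\mathfrak g=\ell^1(\mathbb N\times\mathbb N)$ acts boundedly on $A$, with $e_{pq}$ acting as the derivation $\theta_p\,\partial/\partial\theta_q$. Put
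$$K=\mathfrak{sl}_2\otimes A,\qquad L=\mathfrak g\ltimes K.$$

**Theorem 8.2.** *The closed ideal $K$ has a nonzero abelian ideal, but $L$ has none.*

*Proof.* The ideal $\mathfrak{sl}_2\otimes\theta_1\theta_2A$ of $K$ is abelian.

Suppose $C\ne0$ is an abelian ideal of $L$. The centralizer of $\mathfrak{sl}_2\otimes1$ in $L$ is $\mathfrak g$, which acts faithfully on $A$. So $0\ne[C,K]\subseteq C\cap K$. Being an $\mathfrak{sl}_2$-submodule, $C\cap K$ equals $\mathfrak{sl}_2\otimes W$, where $W\ne0$ is $\mathfrak g$-invariant and $W^2=0$.

For $p\ne q$, the space $W$ is invariant under $\exp(\pm e_{pq})=1\pm e_{pq}$. It is therefore invariant under signed transpositions of the generators.

Take $0\ne a=\sum a_E\theta_E\in W$, and choose $F$ of least size with $a_F\ne0$. For large $n$, let $\tau_n$ be the product of the signed transpositions exchanging $\theta_p$ and $\theta_{p+n}$, $p\in F$. The coefficient of $\theta_{F\cup(F+n)}$ in $a\,\tau_n(a)$ differs from $\pm a_F^2$ by at most
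$$\|a\|\sum_{E\cap(F+n)\ne\varnothing}|a_E|,$$
which tends to $0$. So $W^2\ne0$, a contradiction. ∎

Let $A_0$ be the algebraic ideal of $A$ generated by all products $\xi\eta$ of two elements of degree one. Each such product has square zero. So $\mathfrak{sl}_2\otimes A_0$ is a nonzero ideal of $L$ that is the sum of its own abelian ideals. It equals its prime radical, while the prime radical of $L$ is zero. Hence the prime radical is not a Kurosh–Amitsur radical on the class of complex Lie algebras. The characteristic-zero case of this question is listed as open in [G].

### All maximal closed ideals

Let $J_{\rm all}(L)$ be the intersection of all maximal closed ideals of $L$, of any codimension. In [KST, §7] it is asked whether $K\lhd L$ implies $J_{\rm all}(K)\subseteq J_{\rm all}(L)$. We do not address the companion question for subalgebras.

**Proposition 8.3.** *This implication fails.*

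*Proof.* Let $\mathcal K$ and $\mathcal C_1$ be the compact and trace-class operators on $\ell^2$. The finite-rank operators of trace zero form a simple Lie ideal with zero centralizer in both, so they lie in every nonzero Lie ideal of either. They are dense in $\mathcal K$ and in $\ker\operatorname{tr}\subset\mathcal C_1$. Thus $\mathcal K$ is topologically simple and $J_{\rm all}(\mathcal C_1)=\ker\operatorname{tr}\ne0$.

Put $L=\mathcal K\ltimes\mathcal C_1$. The maps $(a,b)\mapsto a$ and $(a,b)\mapsto a+b$ are epimorphisms onto $\mathcal K$ whose kernels meet in $0$. Hence $J_{\rm all}(L)=0$. ∎
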